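# Park's criterion for rational and ruled symplectic 4-manifolds, without wall crossing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Park proved that a minimal symplectic 4-manifold with $b^+=1$, whose canonical class is non-torsion and has non-negative square, is rational or ruled if and only if its small-perturbation Seiberg–Witten invariant vanishes. His proof quotes the classification theorem of Liu and Ohta–Ono. We give a direct proof that uses neither that theorem nor any wall-crossing formula. The Borsuk–Ulam theorem solves the Seiberg–Witten equations, and a few lines of intersection arithmetic then locate a holomorphic sphere.

## 1. Introduction

Let $(X,\omega)$ be a closed connected symplectic 4-manifold with canonical class $K=-c_1(TX)$. It is *minimal* if it contains no symplectically embedded sphere of square $-1$. As in [15], *rational or ruled* means that $X$ is $\mathbb{CP}^2$ or an $S^2$-bundle over a Riemann surface. The invariant $SW^\circ_X$ is recalled in §2.

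**Theorem (Park [15, Theorem 1.1]).** *Let $X$ be minimal with $b^+=1$. Suppose that $K$ is not torsion and $K^2\ge 0$. Then $X$ is rational or ruled if and only if $SW^\circ_X$ vanishes.*

### Previous proofs

The difficulty lies in the implication
$$K\cdot\omega<0\quad\Longrightarrow\quad X\text{ is rational or ruled}.\tag{$*$}$$
Park quotes it from Liu [9] and Ohta–Ono [13]. Their argument, surveyed by McDuff and Salamon [11], is the simplest earlier one that I know. It has three stages:

1. Find a suitable class with non-zero Seiberg–Witten invariant, arguing by cases on $b_1$ and the intersection form. This uses the wall-crossing formula of Kronheimer–Mrowka [6] and its extension to $b_1>0$ [7, 13], which rests on the families index theorem.
2. Represent that class by embedded curves, using Taubes's work [18].
3. Find a sphere among these curves and apply McDuff's theorem [10].

### What is new

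The statement is Park's. The contribution here is a simpler proof, which includes a complete proof of $(*)$ under his hypotheses.

* **Borsuk–Ulam replaces wall crossing.** When $b^+=1$ and Taubes's parameter $r$ is left free, the curvature equation can be solved for every spinor. What remains is one odd equation, which has a solution on every sphere in spinor space (§3). This works for all $b_1$ at once. It needs no parametrized moduli space, no analysis near reducible solutions, no orientations and no families index theorem.
* **No classification of intersection forms is needed.** The required class comes from an explicit formula when $K^2=0$, and from repeatedly adding $K$ when $K^2>0$ (§5).
* **Only the existence part of Taubes's theorem is used.** The curves it supplies may be singular, reducible or multiply covered (§4).

I retain three foundational results on which the earlier proof also rests: Taubes's non-vanishing theorem, his theorem that solutions converge to curves, and McDuff's theorem. None of them contains $(*)$. The second assumes that solutions exist, and the third assumes that a sphere exists. Producing the solutions and the sphere is the content of the Liu–Ohta–Ono theorem, and that is done in full below.

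Several ideas are borrowed. The *statement* of Proposition 1 also follows from Taubes's theorem and the refined wall-crossing formula of [14] and [8, Lemma 3.3]. I have not seen the present proof of it. Viewing the equations as an equivariant compact perturbation of a Fredholm operator goes back to Furuta [5] and Bauer–Furuta [1]. Repeatedly adding $K$ is the classical "termination of adjunction" from the proof of Castelnuovo's rationality criterion [2, Chapter V]. Controlling $b_1$ by finite covers is also a standard device.

## 2. Conventions and quoted results

We work in the unimodular lattice $\Lambda=H^2(X;\mathbb Z)/\text{torsion}$ and identify curves with their Poincaré dual classes. With $e$ the Euler characteristic and $\sigma$ the signature,
$$K^2=2e+3\sigma=4-4b_1+5b^+-b^-.\tag{1}$$

### The equations

See [12] for background. Fix a metric $g$, a real self-dual 2-form $\eta$, and a spin$^c$ structure $\mathfrak s$ with spinor bundles $S^\pm$. The Seiberg–Witten equations, for a unitary connection $B$ on $\det S^+$ and a section $\psi$ of $S^+$, are
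$$D_B\psi=0,\qquad F_B^+=q(\psi)-i\eta ,$$
where $q$ is the usual pointwise quadratic map. If $\psi\not\equiv0$, the Weitzenböck formula at a maximum of $|\psi|$ gives the standard bound
$$\max|\psi|^2\le \kappa_1\max|\eta|-\kappa_2\min s_g.\tag{2}$$
Here $s_g$ is the scalar curvature and $\kappa_1,\kappa_2>0$ are universal constants.

Suppose $b^+=1$. Let $\omega_g$ be a self-dual harmonic form whose class lies in the same component of $\{x^2>0\}$ as $[\omega]$. Solutions with $\psi\equiv 0$ exist exactly when
$$w=2\pi c_1(\mathfrak s)\cdot\omega_g-\int_X\eta\wedge\omega_g$$
is zero. Otherwise the Seiberg–Witten count of solutions depends on $(g,\eta)$ only through the sign of $w$.

The invariant $SW^\circ_X(\mathfrak s)$ is the count for small generic $\eta$. It is zero by definition if the expected dimension $(c_1(\mathfrak s)^2-K^2)/4$ is negative. Otherwise, under the hypotheses of the Theorem, $c_1(\mathfrak s)^2\ge0$. Since $[\omega_g]^\perp$ is negative definite, a non-torsion $c_1(\mathfrak s)$ then satisfies $c_1(\mathfrak s)\cdot\omega_g\ne0$ for every $g$. So the count is independent of $g$.

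In particular, $K\cdot\omega\neq0$, and $SW_X^\circ$ is defined on the canonical spin$^c$ structure $\mathfrak s_0$, which has $c_1=-K$. Park's definition omits spin$^c$ structures with torsion $c_1$. Including their small-perturbation counts would change nothing in the proof.

### Curves

Let $J$ be an $\omega$-compatible almost complex structure. A *curve* is a somewhere injective $J$-holomorphic map from a closed connected Riemann surface. A class in $\Lambda$ is *effective* if it is a finite sum of classes of curves. Repetitions and the empty sum are allowed. Thus
$$A\text{ effective and }A\neq0\quad\Longrightarrow\quad A\cdot\omega>0 .\tag{3}$$

For the metric $g=\omega(\cdot,J\cdot)$ we may take $\omega_g=\omega$. We write $(\mathrm{SW}_r)$ for the equations with this metric and with $\eta=r\omega$, where $r\in\mathbb R$.

### Quoted results

**Fact A** (Taubes [17]; see also [8, Theorem 2.2]). *The Seiberg–Witten count for $\mathfrak s_0$ and $(\mathrm{SW}_r)$ with $r\gg0$ is $\pm1$.*

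When $b^+>1$ the count is independent of the perturbation. In that case $(\mathrm{SW}_r)$ therefore has a solution in $\mathfrak s_0$ for every real $r$.

**Fact B** (Taubes [18, Theorem 1.3], [19, Theorem 2.2]). *Let $b^+\geq 1$, let $J$ be any compatible almost complex structure, and let $c_1(\mathfrak s)=2A-K$ in $\Lambda$. If $(\mathrm{SW}_r)$ has solutions in $\mathfrak s$ for a sequence $r\to+\infty$, then $A$ is effective. If it has solutions for a sequence $r\to-\infty$, then $K-A$ is effective.*

The first assertion is [19, Theorem 2.2] for a nowhere vanishing form, after rescaling $\psi$ and $r$. The second follows from the first by charge conjugation, which changes the signs of both $c_1(\mathfrak s)$ and $r$.

**Fact C** (McDuff [10]). *A minimal symplectic 4-manifold that contains a symplectically embedded sphere of non-negative square is $\mathbb{CP}^2$ or a symplectic $S^2$-bundle over a Riemann surface.*

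The last two facts are textbook material.

**Fact D** (see [20, Chapter 2]). *Curves with distinct images intersect non-negatively. A curve $\Sigma$ of genus $h$ satisfies the adjunction formula*
$$\Sigma^2+K\cdot\Sigma=2h-2+2\delta,$$
*where $\delta\ge0$ is an integer that vanishes exactly when $\Sigma$ is embedded. For generic compatible $J$, every curve has non-negative index, that is, $K\cdot\Sigma\le h-1$.*

**Fact E** (Borsuk–Ulam; see [4, §8]). *Let $V$ be a real Banach space. Let $\Phi:V\to V$ be odd and continuous, and suppose that $\Phi-\mathrm{id}$ sends bounded sets to relatively compact sets. If $\Phi(V)$ lies in a proper linear subspace, then $\Phi$ has a zero on every sphere $\|v\|=R>0$.*

Indeed, if there were no zero on the sphere, the Leray–Schauder degree of $\Phi$ on the ball would be odd. The image of $\Phi$ would then contain a neighbourhood of $0$.

## 3. Curves from the Borsuk–Ulam theorem

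Assume $b^+=1$. Given $A\in\Lambda$, twist $\mathfrak s_0$ by a line bundle to obtain $\mathfrak s$ with $c_1(\mathfrak s)=2A-K$. By the index theorem and (1), its Dirac operator has complex index
$$\chi(A)=\frac{(2A-K)^2-\sigma}{8}=1-\frac{b_1}{2}+\frac{A\cdot(A-K)}{2}.$$

**Proposition 1.** *Let $b^+=1$ and let $J$ be any compatible almost complex structure. If $\chi(A)>0$, then $A$ or $K-A$ is effective.*

*Proof.* Fix $p>4$ and a smooth unitary connection $B_0$ on $\det S^+$, with Dirac operator $D$.

**Step 1: solve the curvature equation.** Let $G$ be the Green operator of $d^+d^*=\frac12\Delta$ on self-dual 2-forms, and put $T=d^*G$. Then $T:W^{k,p}\to W^{k+1,p}$ is bounded for each $k\geq 0$, and $\xi-d^+T\xi$ is the harmonic part of $\xi$. Since $b^+=1$, this harmonic part is a constant multiple of $\omega$.

For a continuous spinor $\psi$, set
$$a(\psi)=T\big(q(\psi)-F_{B_0}^+\big),\qquad B=B_0+a(\psi).$$
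Then $F_B^+=q(\psi)-ir\omega$ for some real number $r=r(\psi)$. It remains to solve $D_B\psi=0$, which reads
$$D\psi+N(\psi)=0,\qquad\text{where } N(\psi)=\tfrac12\,a(\psi)\cdot\psi.\tag{4}$$
The map $N:C^0(S^+)\to L^p(S^-)$ is continuous and bounded on bounded sets. It is odd, because $a(-\psi)=a(\psi)$.

**Step 2: solve (4) on every sphere.** Regard $D$ as an operator $W^{1,p}(S^+)\to L^p(S^-)$, and let $P$ be the $L^2$-orthogonal projection onto $\ker D$. By ellipticity and the hypothesis $\chi(A)>0$,
$$L^p(S^-)=\operatorname{im}D\oplus\ker D^*,\qquad \dim\ker D^*<\dim\ker D .$$
Define $Q:L^p(S^-)\to W^{1,p}(S^+)$ on the first summand by $Q(D\psi)=\psi-P\psi$. On the second summand, let $Q$ be any linear injection into $\ker D$. Then $Q$ is bounded and injective, and some non-zero $\psi_0\in\ker D$ is $L^2$-orthogonal to its image.

Consider the odd continuous map
$$\Phi:C^0(S^+)\to C^0(S^+),\qquad \Phi(\psi)=\psi-P\psi+QN(\psi).$$
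All its values are orthogonal to $\psi_0$. The map $\Phi-\mathrm{id}$ is compact on bounded sets, because $P$ has finite rank and the inclusion $W^{1,p}\subset C^0$ is compact. By Fact E, for every $R>0$ there is a $\psi$ with
$$\Phi(\psi)=0,\qquad\max|\psi|=R.$$

This $\psi$ equals $P\psi-QN(\psi)$, so it lies in $W^{1,p}$. Hence $Q(D\psi+N(\psi))=\Phi(\psi)=0$, and injectivity of $Q$ gives (4).

For $k\ge1$ the space $W^{k,p}$ is closed under products. So $\psi\in W^{k,p}$ implies $N(\psi)\in W^{k,p}$, and then (4) gives $\psi\in W^{k+1,p}$. Thus $(B,\psi)$ is a smooth solution of $(\mathrm{SW}_r)$ with $r=r(\psi)$.

**Step 3: let $R\to\infty$.** By (2), $R^2\le\kappa(1+|r|)$ with $\kappa$ independent of $R$. So $|r|\to\infty$, and along a subsequence $r\to+\infty$ or $r\to-\infty$. Fact B finishes the proof. $\square$

## 4. Finding a sphere

**Lemma 2.** *Let $J$ be generic as in Fact D. If an effective class $A$ satisfies $A\cdot(A+K)<0$, then $X$ contains an embedded $J$-holomorphic sphere of square at least $-1$.*

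*Proof.* By Fact D, every curve $\Sigma$ of genus $h$ satisfies
$$\Sigma^2-K\cdot\Sigma\ \ge\ 2h-2-2K\cdot\Sigma\ \ge\ 0.\tag{5}$$
Write $A=\sum_i\Sigma_i$ as a sum of curves, with repetitions allowed.

Suppose that $\Sigma_i^2+K\cdot\Sigma_i\ge0$ for all $i$. Adding (5) gives $\Sigma_i^2\ge0$. Hence $\Sigma_i\cdot\Sigma_j\ge0$ for all $i$ and $j$, and
$$A\cdot(A+K)\ge\sum_i\big(\Sigma_i^2+K\cdot\Sigma_i\big)\ge0,$$
contrary to hypothesis.

So some curve $\Sigma$ has $\Sigma^2+K\cdot\Sigma<0$. Adjunction forces $h=\delta=0$. Thus $\Sigma$ is an embedded sphere with $\Sigma^2+K\cdot\Sigma=-2$. Adding (5) gives $\Sigma^2\ge-1$. $\square$

## 5. Proof of the Theorem

### Rational or ruled implies $SW_X^\circ=0$

Such an $X$ has a metric of positive scalar curvature. On $\mathbb{CP}^2$, take the Fubini–Study metric. On an $S^2$-bundle, reduce the structure group to $SO(3)$ [16] and take a connection metric with small round fibres [3, Chapter 9].

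For this metric and small $\eta$, the bound (2) excludes solutions with $\psi\not\equiv0$. For generic $\eta$ there are none with $\psi\equiv0$. So the count is zero in every spin$^c$ structure.

### $SW_X^\circ=0$ implies $K\cdot\omega<0$

We saw in §2 that $K\cdot\omega\ne0$. Suppose that $K\cdot\omega>0$. For $\mathfrak s_0$ and $(\mathrm{SW}_r)$,
$$w=-2\pi K\cdot\omega-r[\omega]^2$$
is then negative for all $r\ge0$. Small perturbations therefore give the same count as $r\gg0$. Fact A yields $SW_X^\circ(\mathfrak s_0)=\pm1$, a contradiction.

### $K\cdot\omega<0$ implies rational or ruled

Fix a generic compatible $J$. **It suffices to find an effective class $A$ with $A\cdot(A+K)<0$.** Lemma 2 then gives a symplectically embedded sphere of square at least $-1$. Minimality excludes square $-1$, and Fact C applies.

**Case $K^2=0$.** For $x\in H^2(X;\mathbb R)$, put
$$f=(x\cdot x)\,K-2(K\cdot x)\,x.$$
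Expanding gives
$$f^2=0,\qquad K\cdot f=-2(K\cdot x)^2,\qquad f\cdot x=-(x\cdot x)(K\cdot x).$$
At $x=[\omega]$ we therefore have $K\cdot f<0$ and $f\cdot\omega>0$. Both inequalities persist for a rational $x$ close to $[\omega]$.

For such an $x$, let $A\in\Lambda$ be a large positive multiple of $f$. Then
$$\chi(A)=1-\tfrac12 b_1-\tfrac12K\cdot A>0,\qquad (K-A)\cdot\omega<0 .$$
By (3), $K-A$ is not effective. By Proposition 1, $A$ is effective. Finally, $A\cdot(A+K)=K\cdot A<0$.

**Case $K^2>0$.** We first show that $b_1=0$. Otherwise $\pi_1(X)$ surjects onto $\mathbb Z$, so $X$ has a connected 10-fold cover $(\tilde X,\tilde\omega)$. Its canonical class satisfies $\tilde K^2\ge10$, so $b^+(\tilde X)>1$ by (1). Fact A gives solutions on $\tilde X$ in the canonical spin$^c$ structure for all $r$. Letting $r\to-\infty$, Fact B shows that $\tilde K$ is effective. This contradicts (3), since $\tilde K\cdot\tilde\omega=10\,K\cdot\omega<0$.

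Next, $\Lambda\ne\mathbb ZK$. Otherwise unimodularity would give $K^2=1$, while (1) would give $K^2=9$.

Choose $E\in\Lambda\setminus\mathbb ZK$ and consider the classes $A_n=E+nK$ for $n\in\mathbb Z$.

* For $n\ll0$ we have $\chi(A_n)>0$, because $K^2>0$, and also $(K-A_n)\cdot\omega<0$. So $A_n$ is effective, by Proposition 1 and (3).
* For $n\gg0$ we have $A_n\cdot\omega<0$. So $A_n$ is not effective.

Hence some $A=A_n$ is effective while $A+K$ is not. Since $E\notin\mathbb ZK$, we have $A\neq0$, so (3) shows that $-A$ is not effective either. Thus neither $A+K$ nor $K-(A+K)$ is effective. Proposition 1 now gives
$$0\ \ge\ \chi(A+K)=1+\tfrac12\,A\cdot(A+K).$$
So $A\cdot(A+K)<0$, and the proof is complete. $\blacksquare$
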